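\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\sabs}[1]{\lvert {#1} \rvert}
\newcommand{\snorm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the CR singular Severi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lebl, Noell, and Ravisankar proved that real-analytic CR functions extend
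holomorphically at a CR singularity of a real-analytic submanifold of
codimension 2, provided the quadratic part of the defining equation satisfies
a rank condition. We give a short proof that uses only the inverse function
theorem, the identity theorem, and Cauchy's formula in one variable. The
extension is obtained by translating the local extensions at nonsingular
points and averaging them over a circle. The same proof applies to more
degenerate singularities and in higher codimension.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Which real-analytic functions on a real-analytic submanifold
$M \subset \C^{n+1}$ come from holomorphic functions on the ambient space?
Near a point where $M$ is CR, Severi's theorem~\cite{Severi} says that they
are exactly the CR functions. Near a CR singular point there may be further
obstructions. We are concerned with real codimension 2, where suitable affine
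coordinates $(z,w) \in \C^n \times \C$ at such a point present $M$ as a graph
\begin{equation} \label{eq:M}
w = \rho(z,\bar{z})
= z^* A z + \overline{z^t B z} + z^t C z + E(z,\bar{z}) .
\end{equation}
Here $z$ is a column vector, $A$, $B$, $C$ are complex $n \times n$ matrices
with $B = B^t$ and $C = C^t$, and $E$ is real-analytic and $O(\snorm{z}^3)$.
We use $z$ as a parameter on $M$ and write $M_{\mathit{CR}}$ for the set of
CR points.

Harris~\cite{Harris} gave a criterion for an individual function to extend.
Lebl--Minor--Shroff--Son--Zhang~\cite{LMSSZ} found nonextendable CR functions
on CR singular images of generic submanifolds. Lebl--Noell--Ravisankar treated
nondegenerate flat singularities in~\cite{LNRflat}, and then proved the
following result, which is \cite[Theorem 1.1]{LNR}.

\begin{thm} \label{thm:main}
Let $M \subset \C^{n+1}$, $n \geq 2$, be given by \eqref{eq:M}, with
\begin{equation} \label{eq:rank}
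\rank \begin{bmatrix} A^* \\ B \end{bmatrix} \geq 2 .
\end{equation}
If $f(z,\bar{z})$ is real-analytic near the origin and CR on
$M_{\mathit{CR}}$, then there is exactly one germ of a holomorphic function
$F(z,w)$ at the origin for which
$f(z,\bar{z}) = F\bigl(z,\rho(z,\bar{z})\bigr)$.
\end{thm}

The proof in \cite{LNR} begins with polynomials on quadrics. For $n=2$ it uses
Weierstrass division and explicit differential equations when $B \neq 0$, and
a rank computation for a family of matrices when $B=0$. Larger $n$ is reached
by slicing. These results yield a formal series $F$, whose convergence is
proved on slices, in two cases, and then by a Baire category argument.

Our purpose is to give a direct proof, with no formal series, estimates,
induction, or case distinctions. Replace $\bar{z}$ by an independent variable
$\zeta \in \C^n$, and let $\rho_\zeta$ be the column vector of the derivatives
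$\rho_{\zeta_j}(z,\zeta)$. The rank condition is needed only to verify the
hypothesis of the next theorem.

\begin{thm} \label{thm:plane}
Let $M$ be given by \eqref{eq:M}. Suppose there is a two-dimensional complex
subspace $\Pi \subset \C^{2n}$ such that $\rho_\zeta \neq 0$ at all
sufficiently small nonzero points of $\Pi$. Then the conclusion of
Theorem~\ref{thm:main} holds.
\end{thm}

The idea is as follows. Put $x = (z,\zeta)$ and
$\Phi(x) = \bigl(z,\rho(z,\zeta)\bigr)$. We must solve $f = F \circ \Phi$.
Near a point $a$ where $\rho_\zeta \neq 0$, the map $\Phi$ is a submersion,
and a local solution $F_a$ exists for the same reason as in Severi's theorem.
It is awkward to assemble the $F_a$ in the target, since the image of $\Phi$
need not be a neighborhood of the origin. For instance, if
$\rho = z_1\zeta_1 + z_2\zeta_2$, the image misses every point $(0,w)$ with
$w \neq 0$. We assemble instead the functions
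\begin{equation*}
F_a\bigl(\Phi(x)+t\bigr)
\end{equation*}
of $x$ and a small translation $t \in \C^{n+1}$. These agree on overlaps, and
the union of their domains contains a Hartogs figure around the origin. One
Cauchy integral fills in the figure, and setting $x=0$ gives $F$.

The statement about holomorphic maps that we prove in this way,
Lemma~\ref{lem:factor}, is not new. It is a form of the composite function
theorem from the theory of singular foliations; see
Malgrange~\cite[Theorem 2.1.1]{Malgrange2} and
Moussu--Tougeron~\cite{MoussuTougeron}. The method we know from that theory
constructs a formal solution by repeated use of a division lemma for
differential forms and then proves convergence. An auxiliary variable also
occurs in Malgrange's use of the Godbillon--Vey algorithm~\cite{Malgrange1}.
(We quote these three papers from memory, and use no result from them.) In the
notation above, that method builds the Taylor coefficients in $t$ one at a
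time, whereas we obtain the whole function from the inverse function theorem.
The Cauchy integral is the classical device of Hartogs~\cite{Hartogs}. What we
contribute is the proof by translation, which we have not seen elsewhere, and
its application to CR singularities.

In \S\ref{sec:prelim} we complexify the two hypotheses of
Theorem~\ref{thm:main}, and in \S\ref{sec:examples} we illustrate the
condition in Theorem~\ref{thm:plane}. Both theorems are proved in
\S\ref{sec:proof}, which relies only on \S\ref{sec:prelim}. As applications,
we recover the polynomial extension result of \cite{LNR} in
\S\ref{sec:quadrics} and treat arbitrary codimension in \S\ref{sec:codim}.

\section{Preliminaries} \label{sec:prelim}

A real-analytic germ $g(z,\bar{z})$ is the restriction to
$\{\zeta = \bar{z}\}$ of a unique holomorphic germ $g(z,\zeta)$. Consequently,
an identity between such germs holds for $\zeta=\bar{z}$ if and only if it
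holds for independent $z$ and $\zeta$. We first record the usual form of the
CR equations (compare \cite[Proposition 2.1]{LNR}).

\begin{prop} \label{prop:CR}
Let $M$ be given by \eqref{eq:M}, with $\rho_\zeta \not\equiv 0$. A
real-analytic germ $f$ is CR on $M_{\mathit{CR}}$ if and only if, near the
origin of $\C^{2n}$,
\begin{equation} \label{eq:CR}
\rho_{\zeta_j} f_{\zeta_k} = \rho_{\zeta_k} f_{\zeta_j}
\qquad \text{for all $j,k$.}
\end{equation}
\end{prop}

\begin{proof}
A complex tangent vector to $M$ is of type $(0,1)$ when it annihilates
$z_1,\ldots,z_n$ and $w$. In the parameter $z$, these are the vectors
$\sum v_j \, \partial/\partial\bar{z}_j$ with $\sum v_j \rho_{\bar{z}_j} = 0$.
Thus $M_{\mathit{CR}}$ is the dense open set where $\rho_{\bar{z}} \neq 0$,
and $f$ is CR there exactly when $f_{\bar{z}}$ is a multiple of
$\rho_{\bar{z}}$ at each point. This is \eqref{eq:CR} for $\zeta=\bar{z}$.
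\end{proof}

\begin{prop} \label{prop:rank}
Condition \eqref{eq:rank} implies the hypothesis of Theorem~\ref{thm:plane}.
\end{prop}

\begin{proof}
With $x = (z,\zeta)$, differentiation of \eqref{eq:M} gives
\begin{equation} \label{eq:gradient}
\rho_\zeta(x) = Az + 2\bar{B}\zeta + O(\snorm{x}^2) .
\end{equation}
The linear part has matrix $\begin{bmatrix} A & 2\bar{B} \end{bmatrix}$, whose
conjugate transpose
$\left[\begin{smallmatrix} A^* \\ 2B \end{smallmatrix}\right]$ has rank at
least 2. So the linear part is injective on some two-dimensional subspace
$\Pi$. Hence there is $c>0$ with $\snorm{\rho_\zeta(x)} \geq c\snorm{x}$ for
all small $x \in \Pi$.
\end{proof}

\section{Examples} \label{sec:examples}

We take $n=2$ throughout this section. The first two submanifolds are from
\cite[Examples 3.2 and 3.3]{LNR}.

\begin{example}
For $w = \bar{z}_1 z_2$ we have $\rho_\zeta = (z_2,0)^t$. This vanishes on a
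hyperplane, hence on a line in every $\Pi$, so Theorem~\ref{thm:plane} does
not apply. Indeed, the CR function $\bar{z}_1$ has the local extension
$w/z_2$, which has a pole.
\end{example}

\begin{example}
For $w = \bar{z}_1 z_2 + \bar{z}_2^3$ the rank in \eqref{eq:rank} is 1.
However, $\rho_\zeta = (z_2,3\zeta_2^2)^t$ has an isolated zero on the plane
$\{z_1=\zeta_1=0\}$, so all real-analytic CR functions extend. In \cite{LNR}
this takes a separate computation. Theorem~\ref{thm:plane} also covers
submanifolds of rank 0, such as $w = \bar{z}_1^3+\bar{z}_2^3$ with
$\Pi = \{z=0\}$.
\end{example}

\begin{example}
The hypothesis of Theorem~\ref{thm:plane} is not necessary for extension. For
$w = \bar{z}_1\bar{z}_2^2$, the vector $\rho_\zeta$ vanishes on the hyperplane
$\{\zeta_2=0\}$. Equation \eqref{eq:CR} reduces to
$\zeta_2 f_{\zeta_2} = 2\zeta_1 f_{\zeta_1}$, which forces
$f = \sum c_{\alpha k} z^\alpha (\zeta_1\zeta_2^2)^k$. The convergent series
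$\sum c_{\alpha k} z^\alpha w^k$ then extends $f$.
\end{example}

\section{Constructing the extension} \label{sec:proof}

\begin{lemma} \label{lem:factor}
Let $U \subset \C^m$ be an open neighborhood of the origin, and let
$\Phi \colon U \to \C^N$ and $f \colon U \to \C$ be holomorphic, with
$\Phi(0)=0$. Let $U' \subset U$ be the open set where $d\Phi$ is surjective.
Assume that
\begin{enumerate}[(a)]
\item $df$ vanishes on $\ker d\Phi$ at each point of $U'$;
\item $U'$ contains all sufficiently small nonzero points of some
two-dimensional complex subspace $\Pi \subset \C^m$.
\end{enumerate}
Then $f = F \circ \Phi$ near the origin for a unique holomorphic germ $F$ at
$0 \in \C^N$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Translating the local solutions.

Let $a \in U'$. By the inverse function theorem, the components of $\Phi$ can
be completed to a system of coordinates near $a$. By (a), $f$ is independent
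of the added coordinates. Thus $f = F_a \circ \Phi$ near $a$, with $F_a$
holomorphic near $\Phi(a)$. Choose an open ball $W_a \subset U' \times \C^N$
centered at $(a,0)$, so small that
\begin{equation*}
G_a(x,t) = F_a\bigl(\Phi(x)+t\bigr)
\end{equation*}
is defined on $W_a$ and equals $f(x)$ when $t=0$.

If two balls $W_a$ and $W_b$ share a point $(c,t)$, they also share $(c,0)$.
Near $c$ we have $F_a \circ \Phi = f = F_b \circ \Phi$, and $\Phi$ is an open
map there, so $F_a = F_b$ near $\Phi(c)$. Therefore $G_a = G_b$ near $(c,0)$,
and hence on the convex set $W_a \cap W_b$. The $G_a$ thus define a single
holomorphic function $G$ on the open set
$W = \bigcup_a W_a \supset U' \times \{0\}$. By construction and the chain
rule,
\begin{equation} \label{eq:G}
G(x,0) = f(x), \qquad
\frac{\partial G}{\partial x_j}
= \sum_{k=1}^N \frac{\partial \Phi_k}{\partial x_j}
\frac{\partial G}{\partial t_k}
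\quad \text{for $j=1,\ldots,m$.}
\end{equation}

\textbf{Step 2:} Filling in the origin.

By (b), after a linear change of the $x$ variables, $U'$ contains every point
$(x_1,x_2,0,\ldots,0)$ with $0 < \max\{\sabs{x_1},\sabs{x_2}\} \leq 2$. Write
$y = (x_3,\ldots,x_m,t)$ for the remaining variables. By compactness, for
small $\epsilon > 0$,
\begin{equation*}
\bigl\{ 1 \leq \max\{\sabs{x_1},\sabs{x_2}\} \leq 2,\
\snorm{y} < \epsilon \bigr\} \subset W ,
\end{equation*}
and $\Omega = \{ \sabs{x_1}<2,\ \sabs{x_2}<2,\ \snorm{y}<\epsilon \}$ lies in
$U \times \C^N$. So
\begin{equation} \label{eq:H}
H(x_1,x_2,y) = \frac{1}{2\pi i} \int_{\sabs{\lambda}=2}
\frac{G(\lambda,x_2,y)}{\lambda-x_1} \, d\lambda
\end{equation}
is holomorphic on $\Omega$. On the part of $\Omega$ where $\sabs{x_2}>1$, the
whole disc $\{(\lambda,x_2,y) : \sabs{\lambda} \leq 2\}$ lies in $W$, and
Cauchy's formula gives $H=G$. This part is open and meets $\{t=0\}$. Since
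$\Omega$ and $\Omega \cap \{t=0\}$ are connected, the identity theorem shows
that $H$ satisfies both equations in \eqref{eq:G} throughout $\Omega$.

\textbf{Step 3:} Reading off $F$.

Return to the variables $(x,t)$, and set $F(u) = H(0,u)$. The second equation
in \eqref{eq:G} says that the $x$-derivatives of $H\bigl(x,u-\Phi(x)\bigr)$
vanish. Hence $H\bigl(x,u-\Phi(x)\bigr) = F(u)$ for small $x$ and $u$. Taking
$u = \Phi(x)$ gives
\begin{equation*}
F\bigl(\Phi(x)\bigr) = H(x,0) = f(x) .
\end{equation*}

Finally, every neighborhood of the origin meets $U'$, so its image under
$\Phi$ has interior points. The difference of two solutions therefore vanishes
on open sets arbitrarily close to $0 \in \C^N$, and is the zero germ.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:plane}]
By Proposition~\ref{prop:rank}, it is enough to prove
Theorem~\ref{thm:plane}. Let
$\Phi(z,\zeta) = \bigl(z,\rho(z,\zeta)\bigr)$. Then $d\Phi$ is surjective
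exactly where $\rho_\zeta \neq 0$, so (b) of Lemma~\ref{lem:factor} is our
hypothesis. At such a point, $\ker d\Phi$ consists of the vectors $(0,v)$ with
$\sum v_j \rho_{\zeta_j} = 0$, and $f_\zeta$ is a multiple of $\rho_\zeta$ by
Proposition~\ref{prop:CR}. This gives (a). So there is a unique germ $F$ with
$f(z,\zeta) = F\bigl(z,\rho(z,\zeta)\bigr)$, and this identity is equivalent
to its restriction to $\zeta=\bar{z}$.
\end{proof}

\begin{remark}
Setting $x=0$ in \eqref{eq:H} gives a formula for the extension. With
$a(\theta) = (2e^{i\theta},0,\ldots,0)$ in the coordinates of Step 2, and $u$
small,
\begin{equation*}
F(u) = \frac{1}{2\pi} \int_0^{2\pi}
F_{a(\theta)}\bigl( \Phi(a(\theta)) + u \bigr) \, d\theta .
\end{equation*}
\end{remark}

\section{Polynomials on quadrics} \label{sec:quadrics}

In \cite{LNR} the main theorem is deduced from the equivalence below, which is
parts (a)--(c) of Theorem 1.2 there. We can now argue in the opposite
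direction. Give each $z_j$ weight 1 and $w$ weight 2.

\begin{cor}
Let $M$ be given by \eqref{eq:M} with $E=0$ and with $A$ and $B$ not both
zero. Then the following statements are equivalent.
\begin{enumerate}[(a)]
\item Condition \eqref{eq:rank} holds.
\item Each polynomial $f(z,\bar{z})$ that is CR on $M_{\mathit{CR}}$ is the
restriction of a unique polynomial $F(z,w)$. The weighted degree of $F$ is the
degree of $f$, and $F$ is weighted homogeneous if $f$ is homogeneous.
\item No linear function of $(z,\bar{z})$ that involves $\bar{z}$ is CR on
$M_{\mathit{CR}}$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (a), take $F$ from Theorem~\ref{thm:main}, and let $F_k$ be its part of
weighted degree $k$. As $\rho$ is homogeneous of degree 2, $F_k(z,\rho)$ is
the part $f_k$ of $f$ of degree $k$. By uniqueness, $F_k=0$ exactly when
$f_k=0$, which proves (b). Next, (b) implies (c) because a polynomial of
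weighted degree 1 does not involve $w$. If (a) fails, the rank is 1, and by
\eqref{eq:gradient} all values of $\rho_\zeta$ are multiples of one vector
$v \neq 0$. Then $\sum v_j \bar{z}_j$ satisfies \eqref{eq:CR}, so (c) fails.
\end{proof}

\section{Higher codimension} \label{sec:codim}

Lemma~\ref{lem:factor} places no restriction on $m$ and $N$, so it applies
equally well to submanifolds of any codimension.

\begin{cor}
Let $M \subset \C^N$ be parametrized by a real-analytic embedding
$\Phi \colon (\R^m,0) \to (\C^N,0)$. Suppose the complexification of $\Phi$ is
a submersion at all sufficiently small nonzero points of some two-dimensional
complex subspace of $\C^m$. Then every real-analytic function on $M$ that is
CR on $M_{\mathit{CR}}$ has a unique holomorphic extension near the origin.
\end{cor}

\begin{proof}
Regard such a function $f$ as a function of $x \in \R^m$, and complexify. At a
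real point $x$, the $(0,1)$ tangent space of $M$ corresponds to
$\ker d\Phi(x) \subset \C^m$. If $d\Phi(x)$ has rank $N$, then $\Phi(x)$ is a
CR point, so $df$ vanishes on this kernel and
\begin{equation*}
df \wedge d\Phi_1 \wedge \cdots \wedge d\Phi_N = 0
\end{equation*}
at $x$. At the other real points this equation holds trivially. It therefore
holds near the origin of $\C^m$, which gives (a) of Lemma~\ref{lem:factor}.
Condition (b) is the hypothesis.
\end{proof}

\end{document}
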